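# A lattice-path rule for quotients, extensions and modifications on the Fargues–Fontaine curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong classified the quotient bundles of a vector bundle on the Fargues–Fontaine curve. We classify quotients together with their kernels, and more generally all filtrations of coherent sheaves, by a non-recursive rule. For vector bundles the rule asks for a lattice point in an explicit polytope. With torsion allowed, it determines the nonempty Newton strata in every Schubert cell of the $B_{\rm dR}^+$-Grassmannian of $\mathrm{GL}_n$, for every $b$. We also give a closed formula for the minimal kernel of a map between two bundles, and show that prescribing an arbitrary kernel is an NP-complete problem.

## 1. Introduction

Let $X$ be the Fargues–Fontaine curve attached to a finite extension of $\mathbb Q_p$ and an algebraically closed perfectoid field of characteristic $p$. "Sheaf" means coherent sheaf on $X$, and "bundle" means vector bundle.

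### 1.1. Previous results

Hong [H1] proved that a bundle $F$ is a quotient of a bundle $E$ if and only if, for every $\mu\in\mathbb Q$,
$$\operatorname{rk}E^{\le\mu}\ge \operatorname{rk}F^{\le\mu},\quad\text{with equality only if }E^{\le\mu}\simeq F^{\le\mu}.\tag{1}$$
He classified subsheaves in [H2]. The finer problem is to decide when there is an exact sequence $0\to D\to E\to F\to0$. The best results I know of are the following.

* **Bundles.** Birkbeck et al. [BFH] treat semistable $D$ and $F$, and filtrations with semistable pieces of increasing slopes. Explicit criteria are known when one of the three bundles is semistable [H3, H4, CT]. For arbitrary bundles, Hong [H4] and Chen–Tong [CT] give an *inductive* criterion, which searches through chains of intermediate bundles. Chen and Tong show that their explicit necessary condition is not sufficient in general. For $\mathbb P^1$, see [LL].
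* **Modifications**, where $F$ is torsion and supported at one point. For semistable $E$ the answer is due to Rapoport [Ra], Chen–Fargues–Shen [CFS] and Viehmann [V]. For arbitrary $E$, Hong [H5] gives an inductive criterion for *minuscule* modifications. It becomes explicit when distinct slopes of $E$ differ by more than $1$.

### 1.2. New results

The class of a sheaf is $[V]=(\operatorname{rk}V,\deg V)$, where the degree of a torsion sheaf is its length. Classes lie in
$$\Lambda=\{(r,d)\in\mathbb Z^2: r>0,\ \text{or } r=0\text{ and }d\ge0\}.$$
The slope of a nonzero class is $\mu(r,d)=d/r\in\mathbb Q\cup\{+\infty\}$.

Every sheaf has a Harder–Narasimhan (HN) decomposition $E=E_0\oplus E_1\oplus\dots\oplus E_m$. Here $E_0$ is torsion, and $E_1,\dots,E_m$ are nonzero semistable bundles of slopes $e_1>\dots>e_m$. We always list HN pieces in this order.

Write $V_1*\dots*V_k$ for the set of isomorphism classes of sheaves $M$ with a filtration $0=M_0\subset\dots\subset M_k=M$ such that $M_i/M_{i-1}\simeq V_i$.

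Call a sequence in $\Lambda$ **admissible for** a nonzero semistable bundle $W$ if its sum is $[W]$ and every initial partial sum $(r,d)$ satisfies $d\le\mu(W)r$. In other words, it is a lattice path that stays weakly below its chord.

**Theorem A.** *Let $V_1,\dots,V_k$ be nonzero semistable bundles, with slopes in any order. Let $E$ be a bundle with HN pieces $E_1,\dots,E_m$. Then $E\in V_1*\dots*V_k$ if and only if there is a $k\times m$ matrix with entries in $\Lambda$ whose $i$-th row is admissible for $V_i$ and whose $j$-th column is admissible for $E_j$, for all $i,j$.*

*In particular, a bundle $F$ is a quotient of $E$ with kernel $D$ if and only if such a matrix exists for the list consisting of the HN pieces of $D$ followed by those of $F$.*

For example, $0\to\mathcal O(-1)\to\mathcal O(1)\oplus\mathcal O\to\mathcal O(2)\to0$ is certified by
$$\begin{pmatrix}(0,0)&(1,-1)\\(1,1)&(0,1)\end{pmatrix}.$$

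The rule extends to all sheaves. A torsion sheaf $T=\bigoplus_{x,a}\mathcal O_{X,x}/\mathfrak m_x^{\lambda_{x,a}}$ has a *type* at each closed point $x$, namely the partition $\lambda_x=(\lambda_{x,1}\ge\lambda_{x,2}\ge\cdots)$. For an integer $q\ge0$ put
$$\tau_T(q)=\sum_x\sum_{a>q}\lambda_{x,a}.$$

**Theorem B.** *Let $I\subset\{1,\dots,k\}$. Let $V_i$ be a torsion sheaf for $i\in I$, and a nonzero semistable bundle for $i\notin I$. Let $E$ be any sheaf, with HN pieces $E_0,\dots,E_m$. Then $E\in V_1*\dots*V_k$ if and only if there exist*

* *classes $\alpha_{ij}\in\Lambda$ for $1\le i\le k$ and $1\le j\le m$, and*
* *torsion sheaves $T_{ij}$ for $i\in I$ and $0\le j\le m$, with $[T_{ij}]=\alpha_{ij}$ when $j\ge1$,*

*satisfying the following three conditions.*

**(R)** *For $i\notin I$, the row $(\alpha_{i1},\dots,\alpha_{im})$ is admissible for $V_i$.*

**(C)** *For $j\ge1$, the sums $(r_{ij},d_{ij})=\alpha_{1j}+\dots+\alpha_{ij}$ satisfy $(r_{kj},d_{kj})=[E_j]$ and*
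$$d_{ij}+\sum_{l\in I,\ l>i}\tau_{T_{lj}}(r_{lj}-r_{ij})\le e_jr_{ij}\qquad(0\le i\le k).$$

**(T)** *For $i\in I$ we have $V_i\in T_{i0}*\dots*T_{im}$. Moreover, $E_0$ lies in the $*$-product of the $T_{i0}$ for $i\in I$, the empty product being $\{0\}$.*

Condition (T) is combinatorial. By the Green–Klein theorem [K], a finite length module of type $\lambda$ over a discrete valuation ring has a filtration with pieces of types $\lambda^1,\dots,\lambda^m$ exactly when the Littlewood–Richardson coefficient $c^\lambda_{\lambda^1,\dots,\lambda^m}$ is positive.

Replacing each graded piece by its list of HN pieces, Theorem B classifies all filtrations of all sheaves. Here is one special case.

**Corollary.** *Let $K$ and $E$ be bundles with HN pieces $K_1,\dots,K_k$ and $E_1,\dots,E_m$. Put $n_j=\operatorname{rk}E_j$. Let $x$ be a closed point and $\lambda$ a partition. There is an exact sequence*
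$$0\to K\to E\to\bigoplus_a\mathcal O_{X,x}/\mathfrak m_x^{\lambda_a}\to0$$
*if and only if there are partitions $\lambda^1,\dots,\lambda^m$ with $c^\lambda_{\lambda^1,\dots,\lambda^m}>0$ and a $k\times m$ matrix over $\Lambda$ with the following properties. Its $i$-th row is admissible for $K_i$, and its partial column sums satisfy $r_{kj}=n_j$ and*
$$d_{ij}+\sum_{a>n_j-r_{ij}}\lambda^j_a\le e_jr_{ij}\quad(0\le i\le k),\qquad\text{with equality for }i=k.$$

Every dominant cocharacter of $\mathrm{GL}_n$ becomes a partition after a central twist. The corollary therefore decides the nonemptiness of every Newton stratum in every Schubert cell for $\mathrm{GL}_n$. It needs neither the basic hypothesis of [CFS, V] nor the minuscule hypothesis of [H5].

There is always a minimal kernel, and it has a closed formula. For $t\in\mathbb R$ put $\ell_t(r,d)=d-tr$. For a bundle $V$ put
$$h_V(t)=\ell_t([V^{>t}])=\max_{V'\subset V}\ell_t([V']).$$
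This is the Legendre transform of the HN polygon of $V$, so it determines $V$.

**Theorem C.** *Let $E,F$ be bundles, and put $\gamma(s)=[E^{\ge s}]-[F^{\ge s}]$. Every map $f:E\to F$ satisfies*
$$h_{\ker f}(t)\ge\max_{s\ge t}\ell_t(\gamma(s))\qquad(t\in\mathbb R),$$
*and there is a map $f$ for which equality holds for all $t$. If (1) holds, this $f$ is surjective, and its kernel has the lowest HN polygon among the kernels of all surjections $E\to F$.*

This reproves the hard direction of Hong's theorem and identifies the kernel. For an arbitrary kernel, the next result shows that no criterion checkable in polynomial time exists unless P = NP.

**Theorem D.** *Specify bundles by the classes of their HN pieces, written in binary. Deciding whether there is an exact sequence of bundles $0\to D\to E\to F\to0$ is NP-complete, even when $E$ has two slopes and $F$ has three. If the number of slopes of all three bundles is bounded, the problem is solvable in polynomial time.*

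Cutting along HN filtrations is also the first step in [H4, H5, CT]. Here we cut along two filtrations at once, replace the resulting pieces by semistable ones, and glue them back. The gluing step is the existence statement underlying Green's formula for Hall algebras [G].

## 2. Quoted results

Write $P_M$ for the concave HN polygon of a bundle $M$, and put $y^+=\max(y,0)$. The *vertices* of a sheaf $E$ are $0$ and the classes $[E_0\oplus\dots\oplus E_j]$.

**(F1)** [FF] The curve $X$ is a Dedekind scheme covered by two affine opens with affine intersection, so $\operatorname{Ext}^2$ vanishes between sheaves. Each class of positive rank contains a unique semistable bundle. For semistable bundles, $\operatorname{Hom}(V,W)=0$ if $\mu(V)>\mu(W)$, and $\operatorname{Ext}^1(V,W)=0$ if $\mu(V)\le\mu(W)$. The latter group also vanishes if $V$ is a bundle and $W$ is torsion. Hence the HN pieces of any sheaf $E$ satisfy
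$$E_0*E_1*\dots*E_m=\{E\}.\tag{2}$$
Since $*$ is associative, (2) justifies replacing a factor of a $*$-product by its HN pieces.

Fix a closed point $\infty$. For $\alpha\in\Lambda$ of positive rank, let $S(\alpha)$ be the semistable bundle of class $\alpha$. Put $S(0,d)=\mathcal O_{X,\infty}/\mathfrak m_\infty^d$.

**(F2)** [BFH, Theorem 1.1.2] If $\alpha,\beta$ have positive rank and $\mu(\alpha)<\mu(\beta)$, then $S(\alpha+\beta)\in S(\alpha)*S(\beta)$.

Next let $M$ be a bundle of rank $n>0$, let $x$ be a closed point, and let $0\le c\le n$. The residue field $C$ of $x$ is complete and algebraically closed. For a $c$-dimensional subspace $U\subset M(x)/M\simeq C^n$, let $M_U\subset M(x)$ be its preimage.

**(F3)** (Semicontinuity [KL, Theorem 7.4.5]; see [CS, §3.5].) For any polygon $P$, the condition $P_{M_U}\le P$ is open on the analytic Grassmannian over $C$. In particular, if this locus is nonempty, its $C$-points are Zariski dense.

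**(F4)** (The basic minuscule case [Ra], [CFS, §5]; in this form, [H5, Theorem 1.1.1] with $b$ basic.) Suppose that
$$P_M(r)+(r-n+c)^+\le \frac{\deg M+c}{n}\,r\qquad(0\le r\le n).$$
Then some $M_U$ is semistable. By (F3), no extension of $C$ is needed.

## 3. Gluing two filtrations

**Lemma 1.** *For sheaves $V_1,\dots,V_k$ and $W_1,\dots,W_m$, the following are equivalent.*

*(a) Some sheaf lies in both $V_1*\dots*V_k$ and $W_1*\dots*W_m$.*

*(b) There are sheaves $G_{ij}$ with $V_i\in G_{i1}*\dots*G_{im}$ and $W_j\in G_{1j}*\dots*G_{kj}$ for all $i,j$.*

*Proof.* Given two filtrations $(M_i)$ and $(N_j)$ of one sheaf, put
$$G_{ij}=(M_i\cap N_j)/(M_{i-1}\cap N_j+M_i\cap N_{j-1}).$$
The Zassenhaus lemma gives (b).

For the converse, the cases $k=1$ and $m=1$ are trivial. Suppose $k=m=2$. Let $P$ be the pushout of $V_1\leftarrow G_{11}\to W_1$. It contains $V_1$ and $W_1$, and
$$P/G_{11}=V_1/G_{11}\oplus W_1/G_{11}=G_{12}\oplus G_{21}.$$
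The fibre product $Q=W_2\times_{G_{22}}V_2$ is an extension of $G_{22}$ by $G_{12}\oplus G_{21}$. Since $\operatorname{Ext}^2(G_{22},G_{11})=0$, its class lifts to $\operatorname{Ext}^1(G_{22},P)$. We obtain a sheaf $M\supset P$ with $M/G_{11}\simeq Q$, compatibly with $G_{12}\oplus G_{21}$. Then
$$M/V_1\simeq Q/G_{12}\simeq V_2,\qquad M/W_1\simeq Q/G_{21}\simeq W_2,$$
which proves (a).

For $k>2$, choose $W'_j\in G_{1j}*\dots*G_{k-1,j}$ with $W_j\in W_j'*G_{kj}$. The case $(k-1,m)$ gives a sheaf $V'$ in both $V_1*\dots*V_{k-1}$ and $W_1'*\dots*W_m'$. Now apply the case $(2,m)$ to $V',V_k$ and the $W_j$. This reduces the lemma to $k=2$. The symmetric argument reduces that case to $m=2$. ∎

## 4. Filtrations of a semistable bundle

**Lemma 2.** *Let $M$ be a bundle of rank $n$, and let $T$ be a torsion sheaf with $\tau_T(n)=0$. There is a bundle $M'\in M*T$ each of whose vertices has the form $(r,d+\tau_T(n-r))$ for some vertex $(r,d)$ of $M$.*

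*Proof.* If $n=0$ then $T=0$, so assume $n>0$.

*Step 1: one minuscule modification.* Fix $x$ and $c\le n$. We show that, for a Zariski dense set of $U$, every vertex of $M_U$ has the form $(r,d+(r-n+c)^+)$ with $(r,d)$ a vertex of $M$.

Put $g(r)=P_M(r)+(r-n+c)^+$, and let $\hat g$ be its least concave majorant on $[0,n]$. The function $g$ is convex on each interval where $P_M$ is linear. So the vertices of $\hat g$ have the required form.

Let $0=n_0<\dots<n_s=n$ be their abscissas. Decompose $M=\bigoplus_a M_a$ by cutting $P_M$ at these points, and put
$$c_a=(n_a-n+c)^+-(n_{a-1}-n+c)^+.$$
The inequality $g\le\hat g$ on $[n_{a-1},n_a]$ is exactly the hypothesis of (F4) for $(M_a,c_a)$. The direct sum of the resulting modifications gives one $U$ with $P_{M_U}=\hat g$. By (F3), we have $P_{M_U}\le\hat g$ for a Zariski dense set of $U$.

The reverse inequality holds for all $U$. Indeed, if $N\subset M$ is a subbundle of rank $r$, then $U$ meets $N(x)/N$ in dimension at least $(r-n+c)^+$. So $M_U$ has a subsheaf of rank $r$ and degree at least $\deg N+(r-n+c)^+$. Applying this to the HN filtration of $M$ gives $P_{M_U}\ge\hat g$.

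*Step 2: adding one column to the type.* Suppose that $M\subset M''$ are bundles of rank $n$, and that $M''/M$ has type $\nu=(\nu_1\ge\dots\ge\nu_n\ge0)$ at $x$. Let $z$ be a uniformizer at $x$. Choose a basis $b_1,\dots,b_n$ of $M''_x$ such that the $z^{\nu_a}b_a$ form a basis of $M_x$.

Consider the subspaces $U\subset M''(x)/M''$ spanned by elements $z^{-1}b_a'$, for $a\le c$, of the form
$$b_a'=b_a+\sum_{h>c}u_{ah}b_h,\qquad u_{ah}\in\mathcal O_{X,x}.$$
They form a nonempty Zariski open subset of the Grassmannian. Put $b'_a=b_a$ for $a>c$. Since $\nu$ is nonincreasing, the $z^{\nu_a}b'_a$ still form a basis of $M_x$. Hence $M''_U/M$ has type $\nu+(1^c)$ at $x$. By density, we can choose such a $U$ that also satisfies the conclusion of Step 1 for $M''$.

*Step 3.* Starting from $M$, apply Step 2 once for each column of each partition $\lambda_x$ of $T$. All column lengths $c$ are at most $n$, because $\tau_T(n)=0$. The resulting bundle $M'$ has $M'/M\simeq T$. Each of its vertices is a vertex $(r,d)$ of $M$ raised by
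$$\sum_{\text{columns}}(c-(n-r))^+=\tau_T(n-r).\qquad∎$$

**Lemma 3.** *(i) If $\alpha,\beta\in\Lambda\setminus\{0\}$ and $\mu(\alpha)\le\mu(\beta)$, then $S(\alpha+\beta)\in S(\alpha)*S(\beta)$.*

*(ii) For any $\alpha_1,\dots,\alpha_k\in\Lambda$, the set $S(\alpha_1)*\dots*S(\alpha_k)$ contains a sheaf whose vertices are all among the partial sums $\alpha_1+\dots+\alpha_i$, $0\le i\le k$.*

*Proof.* (i) For equal finite slopes, take the direct sum. If both slopes are infinite, use the filtration of a cyclic module. For distinct finite slopes, use (F2). If only $\beta$ has infinite slope, apply Lemma 2 to $S(\alpha)$ and the cyclic module $S(\beta)$. The only possible vertices are then $0$ and $\alpha+\beta$.

(ii) Discard zero terms. Repeatedly replace adjacent terms $\alpha,\beta$ with $\mu(\alpha)\le\mu(\beta)$ by their sum. By (i), each new $*$-product is contained in the previous one. We end with classes $\beta_1,\dots,\beta_s$ of strictly decreasing slopes. The sheaf $\bigoplus_a S(\beta_a)$ has the required vertices. ∎

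The next proposition is the key step. It shows that graded pieces whose isomorphism type is not prescribed can always be replaced by the sheaves $S(\alpha)$.

**Proposition 4.** *Let $W$ be a nonzero semistable bundle of slope $e$. Let $\alpha_1,\dots,\alpha_k\in\Lambda$ have sum $[W]$, and put $(r_i,d_i)=\alpha_1+\dots+\alpha_i$. For $l$ in a subset $I\subset\{1,\dots,k\}$, let $T_l$ be a torsion sheaf of class $\alpha_l$. The following are equivalent.*

*(a) $W\in G_1*\dots*G_k$ for some sheaves $G_i$ of classes $\alpha_i$, with $G_l=T_l$ for $l\in I$.*

*(b) For $0\le i\le k$ we have $d_i+\sum_{l\in I,\,l>i}\tau_{T_l}(r_l-r_i)\le er_i$.*

*(c) Statement (a) holds with $G_i=S(\alpha_i)$ for all $i\notin I$.*

*Proof.* Clearly (c) implies (a).

*(a) implies (b).* Let $(M_l)$ be the filtration of $W$, and fix $i$. Let $N$ be the saturation of $M_i$ in $W$, and put $N_l=N\cap M_l$ for $l\ge i$. Then $N_i=M_i$ and $N_k=N$, and each $N_l/N_{l-1}$ is torsion.

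Suppose $l>i$ lies in $I$. Then $N_l/N_{l-1}$ embeds in $T_l$. The cokernel is a quotient of $M_l/N_l$, which is a bundle of rank $q=r_l-r_i$. So at each point the type of the cokernel has at most $q$ parts, and it is contained in the type of $T_l$. Hence $N_l/N_{l-1}$ has length at least $\tau_{T_l}(q)$.

The left side of (b) is therefore at most $\deg N$. By semistability, $\deg N\le er_i$.

*(b) implies (c).* Take the $G_i$ as in (c). For $0\le i\le l\le k$ put
$$p_i^l=\Bigl(r_i,\ d_i+\sum_{h\in I,\ i<h\le l}\tau_{T_h}(r_h-r_i)\Bigr).$$
By (b), all these points satisfy $d\le er$. We construct bundles $M_l\in G_1*\dots*G_l$ whose vertices are among $p_0^l,\dots,p_l^l$, starting with $M_0=0$.

Suppose $l\in I$. Condition (b) for $i=0$ gives $\tau_{T_l}(r_l)=0$, and $M_{l-1}$ has rank $r_l$. Lemma 2 applied to $M_{l-1}$ and $T_l$ gives $M_l$.

Suppose $l\notin I$. Apply Lemma 3(ii) to the classes of the HN pieces of $M_{l-1}$, followed by $\alpha_l$. By (2), this gives a sheaf $M_l\in M_{l-1}*S(\alpha_l)$ with the required vertices. The class of its torsion subsheaf is a vertex $(0,d)$ with $d\le0$. So $M_l$ is a bundle.

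Finally, $M_k$ has class $[W]$, and all its vertices satisfy $d\le er$. It is thus semistable, and so isomorphic to $W$. ∎

## 5. Proof of Theorems A and B

By (2) and Lemma 1, we have $E\in V_1*\dots*V_k$ if and only if there are sheaves $G_{ij}$, for $1\le i\le k$ and $0\le j\le m$, such that
$$V_i\in G_{i0}*\dots*G_{im},\qquad E_j\in G_{1j}*\dots*G_{kj}.\tag{3}$$

Suppose (3) holds. For $i\notin I$, the sheaf $G_{i0}$ is both a subquotient of the torsion sheaf $E_0$ and a subsheaf of the bundle $V_i$. So it vanishes. For $i\in I$, every $G_{ij}$ is torsion. Put $\alpha_{ij}=[G_{ij}]$, and put $T_{ij}=G_{ij}$ for $i\in I$. Then (T) holds. The implication (a)⇒(b) of Proposition 4 gives (C) when applied to $E_j$. Applied to $V_i$ with no prescribed torsion pieces, it gives (R).

Conversely, suppose (R), (C) and (T) hold. For $i\in I$, put $G_{ij}=T_{ij}$. For $i\notin I$, put $G_{i0}=0$ and $G_{ij}=S(\alpha_{ij})$ for $j\ge1$. Condition (T) gives (3) for the rows $i\in I$ and for the column $j=0$. The implication (b)⇒(c) of Proposition 4 gives (3) for all other rows and columns.

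This proves Theorem B. Theorem A is the case $I=\varnothing$. The Corollary is the case of the list $K_1,\dots,K_k,T$, where $T$ is the prescribed cokernel. ∎

## 6. Proof of Theorem C

**The inequality.** By (F1), $f$ restricts to a map $E^{\ge s}\to F^{\ge s}$. Let $K$ and $Q$ be the kernel and cokernel of this restriction. Since $Q$ is a quotient of $F^{\ge s}$, we have $\ell_t([Q])\ge0$ for $t\le s$. Hence
$$h_{\ker f}(t)\ge\ell_t([K])=\ell_t(\gamma(s))+\ell_t([Q])\ge\ell_t(\gamma(s)).$$

**Lemma 3(i) in the derived category.** In $D^b(\operatorname{Coh}X)$, let $A*B$ consist of the objects $M$ in distinguished triangles $A\to M\to B\to A[1]$. This product is associative by the octahedral axiom.

For $\alpha\in\Lambda$ put $S(-\alpha)=S(\alpha)[-1]$. For nonzero $v\in\mathbb Z^2$, let $\phi(v)\in(-3\pi/2,\pi/2]$ be its argument. We claim that
$$\phi(v)\le\phi(w)<\phi(v)+\pi\quad\Longrightarrow\quad S(v+w)\in S(v)*S(w).\tag{4}$$
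In this situation we also have $\phi(v)\le\phi(v+w)\le\phi(w)$.

If $v,w$ both lie in $\Lambda$ or both lie in $-\Lambda$, then (4) is Lemma 3(i) or its shift. Otherwise $v=-\beta$ and $w=\alpha$, with $\alpha,\beta\in\Lambda$ and $\mu(\alpha)<\mu(\beta)$. According as $\alpha-\beta$ or $\beta-\alpha$ lies in $\Lambda$, Lemma 3(i) gives one of the exact sequences
$$0\to S(\alpha-\beta)\to S(\alpha)\to S(\beta)\to0,$$
$$0\to S(\alpha)\to S(\beta)\to S(\beta-\alpha)\to0.$$
Rotating the associated triangle proves (4).

**Construction of $f$.** Splitting off a common summand of $E$ and $F$ does not change $\gamma$, and we can use the identity map on that summand. So assume that $E$ and $F$ have no common slope.

Let $s_1>\dots>s_n$ be the slopes of $E\oplus F$. Let $v_a$ be the class of the HN piece of slope $s_a$, with sign $+$ if it belongs to $E$ and sign $-$ if it belongs to $F$. Thus $v_1+\dots+v_a=\gamma(s_a)$. For $a<b$ we have
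$$\phi(v_b)\le\arctan s_b<\arctan s_a\le\phi(v_a)+\pi.$$

Repeatedly merge adjacent terms $v,w$ with $\phi(v)\le\phi(w)$ into $v+w$. The argument of the sum lies between those of $v$ and $w$. So at each stage, every later term has argument less than $\pi$ plus that of any earlier term, and (4) applies.

We end with sums $w_1,\dots,w_q$ of consecutive blocks, with strictly decreasing arguments. By induction on the merges, the argument of each block is at most that of its last term. By (4),
$$M:=\bigoplus_cS(w_c)\ \in\ S(v_1)*\dots*S(v_n).$$

For sheaves $A,B$, the vanishing of $\operatorname{Ext}^2(B,A)$ gives $A*B[-1]=\{A\oplus B[-1]\}\subset B[-1]*A$. We may therefore move all factors coming from $F$ to the left, keeping their order. By (2), $M\in F[-1]*E$. This gives a triangle $F[-1]\to M\to E\xrightarrow{f}F$, and
$$\ker f=\mathcal H^0(M)=\bigoplus_{w_c\in\Lambda}S(w_c).$$

Fix $t$, and let $w_1,\dots,w_c$ be the terms of argument greater than $\arctan t$. Then $h_{\ker f}(t)=\ell_t(w_1+\dots+w_c)$. If $c=0$, this equals $\ell_t(\gamma(s))$ for large $s$. Otherwise, let $v_a$ be the last term of block $c$. Then
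$$\arctan t<\phi(w_c)\le\phi(v_a)\le\arctan s_a.$$
So $s_a>t$, and $h_{\ker f}(t)=\ell_t(\gamma(s_a))$. Equality therefore holds for all $t$.

**Surjectivity.** Assume (1), and put $\delta=[E]-[F]$. Each of the finitely many vectors $\delta-\gamma(s)=[E^{<s}]-[F^{<s}]$ is zero or has positive rank. Hence for all $t\ll0$ the maximum in the theorem equals $\ell_t(\delta)$. It follows that $[\ker f]=\delta$. So $\operatorname{coker}f$ has class $0$, and vanishes.

Kernels of surjections all have class $\delta$. For bundles of the same class, $h_V\le h_W$ is equivalent to $P_V\le P_W$. This proves the last assertion. ∎

The construction also recovers the theorem of [H2]. The class of $\ker f$ is one of the $\gamma(s)$. So $f$ is injective whenever $\operatorname{rk}E^{\ge s}\le\operatorname{rk}F^{\ge s}$ for all $s$.

## 7. Proof of Theorem D

### 7.1. The polytope

Consider a matrix as in Theorem A, and put $\Delta=\sum_i|\deg V_i|+\sum_j|\deg E_j|$. All entries have rank between $0$ and $\operatorname{rk}E$.

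The $j$-th partial sum of row $i$ has degree at most $|\deg V_i|$. Summed over $i$, these degrees give $\deg(E_1\oplus\dots\oplus E_j)$. So each has absolute value at most $\Delta$, and every entry $(r,d)$ has $|d|\le2\Delta$.

We can therefore replace the condition $(r,d)\in\Lambda$ by the linear conditions $r\ge0$ and $d\ge-2\Delta r$. The matrices in Theorem A are then exactly the lattice points of an explicit polytope in $\mathbb R^{2km}$, and they have polynomial size. So the problem is in NP. For bounded $k$ and $m$, it is in P by Lenstra's theorem on integer programming in fixed dimension [L].

### 7.2. Construction of hard instances

We reduce from the NP-complete problem SUBSET SUM [GJ]. Given positive integers $a_1,\dots,a_n$ and an integer $0\le b\le\sum a_i$, it asks for a set $J$ with $\sum_{i\in J}a_i=b$.

Put $q=1+4na_1\cdots a_n$. Then $q>2\sum a_i+2$, and $q$ is prime to every $2a_i$. Define
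$$u_{-1}=(0,-1),\qquad u_0=(1,0),\qquad u_{i+1}=c_iu_i-u_{i-1}\quad(0\le i\le n),$$
and let $r_i$ be the first coordinate of $u_i$. Here $c_n=5$. For $i<n$, choose $c_i\in[5,q+4]$ so that $r_{i+1}\equiv2a_{i+1}\pmod q$. This is possible because $r_i$ is a unit modulo $q$.

By induction, $r_{i+1}\ge4r_i$ and $\det(u_i,u_{i+1})=1$. Thus the $u_i$ are primitive, and their slopes $\mu_i$ satisfy $\mu_0=0$ and $\mu_{i+1}-\mu_i=1/(r_ir_{i+1})$.

Put $\theta=\mu_{n+1}$. For $0\le i\le n$ we have $r_i(\theta-\mu_i)\le\sum_{h>i}1/r_h\le1/(3r_i)$. Hence $\theta\le1/3$, and
$$\sum_{h=i}^nr_h(\theta-\mu_h)\le\frac4{9r_i}<\frac1{r_i}.\tag{5}$$

Now set
$$R=r_1+\dots+r_n,\qquad w=(q,q+1),\qquad \omega=\mu(w),\qquad \eta=\omega-\frac1{2Rq^2},$$
$$\Sigma=\deg(u_1+\dots+u_n+Rw),\qquad \rho=2b+1+Rq,$$
$$H=\Sigma+2\rho,\qquad N=2H(Rq^2+r_nr_{n+1}).$$
We have $1<\eta<\omega<2$. The congruences force $r_i\ge2a_i$, so $R\ge2b$.

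Let $A=\mathcal O(\eta)^{\oplus N}$ and $B=\mathcal O(\theta)^{\oplus N}$. Define
$$D=A\oplus S(u_n)\oplus\dots\oplus S(u_1)\oplus\mathcal O(-2H),$$
$$F=\mathcal O(2H)\oplus S(Rw)\oplus B.$$
Both are written in HN order. Let $E=E_1\oplus E_2$, where $E_1$ and $E_2$ are semistable with
$$[E_1]=[A]+(\rho,H),\qquad [E_2]=[B]+(R+1-2b,\ \Sigma-H).$$
Then $[E]=[D]+[F]$. Since $r_{n+1}\le(q+4)^{n+1}$, all these classes can be computed in polynomial time.

The two differences
$$e_1-\eta=\frac{H-\eta\rho}{\operatorname{rk}E_1},\qquad \theta-e_2=\frac{H-\Sigma+\theta(R+1-2b)}{\operatorname{rk}E_2}$$
lie in $(0,H/N]$. By the choice of $N$,
$$\mu_n<e_2<\theta<\eta<e_1\le\omega.\tag{6}$$

### 7.3. A subset gives an exact sequence

Suppose $\sum_{i\in J}a_i=b$. Write $\sum_{i\in J}r_i=2b+yq$, where $y$ is an integer with $0\le y\le R$. Put
$$\sigma=\deg\Bigl(\sum_{i\in J}u_i+(R-y)w\Bigr)\in[0,\Sigma].$$
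Take the matrix with the following rows, arranged in the HN order of $D$ and then of $F$.

| Row | Column 1 | Column 2 |
|---|---|---|
| $A$ | $[A]$ | $0$ |
| $S(u_i)$, $i\in J$ | $u_i$ | $0$ |
| $S(u_i)$, $i\notin J$ | $0$ | $u_i$ |
| $\mathcal O(-2H)$ | $0$ | $(1,-2H)$ |
| $\mathcal O(2H)$ | $(1,H-\sigma)$ | $(0,H+\sigma)$ |
| $S(Rw)$ | $(R-y)w$ | $yw$ |
| $B$ | $0$ | $[B]$ |

The rows are admissible, and the column sums are $[E_1]$ and $[E_2]$. We have $H-\sigma\ge2$. By (6), the nonzero entries of column $j$ have slope at most $e_j$ in the rows of $D$, and at least $e_j$ in the rows of $F$. So along column $j$, the value of $\ell_{e_j}$ on partial sums first decreases from $0$ and then increases to $0$. The columns are thus admissible, and Theorem A gives the exact sequence.

### 7.4. An exact sequence gives a subset

Take a matrix as in Theorem A. The row $(\alpha,\beta)$ of a piece $V$ satisfies
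$$\ell_{\mu(V)}(\alpha)\le0\le\ell_{\mu(V)}(\beta).$$
Initial sums of column 2 have $\ell_{e_2}\le0$, and final sums of column 1 have $\ell_{e_1}\ge0$.

The second entry $(r,d)$ of row $A$ satisfies $\eta r\le d\le e_2r$, so it vanishes by (6). The first entry of row $B$ satisfies $e_1r\le d\le\theta r$, so it also vanishes.

Let $\beta_h$ be the second entry of row $S(u_h)$. Its rank is at most $r_h$, so
$$\ell_{e_2}(\beta_h)\ge\ell_{\mu_h}(\beta_h)-r_h(\theta-\mu_h).$$
Sum over $i\le h\le n$. The left side of the sum is at most $0$, so (5) gives $0\le\ell_{\mu_i}(\beta_i)<1/r_i$. This number lies in $\frac1{r_i}\mathbb Z$, so it is zero. As $u_i$ is primitive, $\beta_i\in\{0,u_i\}$. Put $J=\{i:\beta_i=0\}$.

Let $\alpha$ be the first entry of row $S(Rw)$. It satisfies $\ell_{e_1}(\alpha)\ge0$, and hence
$$0\ge\ell_\omega(\alpha)\ge-(\omega-e_1)Rq\ge-\frac1{2q}.$$
Since $\ell_\omega(\alpha)\in\frac1q\mathbb Z$, it vanishes. So $q$ divides the rank of $\alpha$.

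The two line bundles contribute a total rank $\varepsilon\in\{0,1,2\}$ to column 1. Adding the ranks in that column gives
$$2b+1\equiv2\sum_{i\in J}a_i+\varepsilon\pmod q.$$
Both sides lie in $[0,q)$, so they are equal. Parity forces $\varepsilon=1$, and therefore $\sum_{i\in J}a_i=b$. ∎
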